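\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Generic triple junctions]{Generic triple junctions in 2D
segregated states:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lanzara, Montefusco, Nesi and Spadaro proved that, in a Baire generic
segregated state of a simply connected planar domain, no more than three
species meet at a point. We give a short, self-contained proof. A state is
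the modulus of a two-valued harmonic function. When the branch points are
the simple roots of a polynomial $P$, we add $\Re(cP^{3/2})$ to this
function. By Sard's theorem, for almost every $c\in\C$ all junctions of
higher multiplicity disappear at once.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\C$ be a bounded simply connected domain and, for
$N\geq2$, let $\Sigma_N$ be the union of the nonnegative coordinate
half-axes of $\R^N$. A map $u=(u_1,\ldots,u_N)\in H^1(\Omega;\Sigma_N)$
describes $N$ densities occupying disjoint regions. The harmonic maps into
$\Sigma_N$, associated with the energy
\[
E(u):=\frac12\int_\Omega|\nabla u|^2\,dx,
\]
are the solutions of the differential inequalities
\begin{equation}\label{e.ineq}
\Delta u_j\geq0,\qquad \Delta\hat u_j\leq0,
\qquad\text{where }\ \hat u_j:=u_j-\sum_{k\neq j}u_k,
\quad j=1,\ldots,N.
\end{equation}
Following \cite[\S 2]{lmns}, let $\cU_N(\Omega)$ be the set of solutions
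$u\in H^1(\Omega;\Sigma_N)$ with no component identically zero. Put
\[
\cU(\Omega):=\bigcup_{N\geq2}\big\{u_1+\cdots+u_N:\ u\in\cU_N(\Omega)\big\},
\]
and let $\overline{\cU(\Omega)}$ be its closure in $H^1(\Omega)$. The number
of species meeting at $z\in\Omega$ is the multiplicity
\[
m_u(z):=\lim_{r\to0^+}\#\big\{j:\ |\{u_j>0\}\cap\D_r(z)|>0\big\},
\]
where $\D_r(z)$ is the disk of center $z$ and radius $r$. The subset of
$\cU(\Omega)$ arising from maps $u$ with $m_u\leq3$ everywhere is denoted by
$\cU^\curlyvee(\Omega)$.

The purpose of this paper is to give a short proof of the main theorem of
Lanzara, Montefusco, Nesi and Spadaro \cite[Theorem 1.1]{lmns}.

\begin{theorem}\label{t.main}
Let $\Omega\subset\C$ be a bounded simply connected domain. Then
$\cU^\curlyvee(\Omega)$ is residual in $\overline{\cU(\Omega)}$. More
precisely, it contains a dense $G_\delta$ subset of $\overline{\cU(\Omega)}$
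whose elements have, near each of their zeros, the form
\begin{equation}\label{e.models}
|\Re\zeta|\qquad\text{or}\qquad|\Re\zeta^{3/2}|
\end{equation}
in a conformal coordinate $\zeta$ centered at that zero.
\end{theorem}

By \eqref{e.models}, at most three nodal domains (components of the
positivity set) meet at any point. So the conclusion does not depend on how
the nodal domains are distributed among the species.

\subsection{Competing species and their nodal sets}
The inequalities \eqref{e.ineq} govern the limits of Lotka--Volterra systems
as the competition rate tends to infinity \cite{ctv1}. Their link with
energy minimization, and thus with the theory of Gromov and Schoen
\cite{gs}, was established in \cite{ctv2,wz}. In the plane the nodal set
consists of arcs meeting at equal angles \cite{ctv2}. Lanzara and Montefusco
characterized the four-species configurations with a quadruple point
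\cite{lm1} and studied points of even multiplicity in \cite{lm2}.

To our knowledge, the only earlier proof of genericity is the one in
\cite{lmns}. It works with the Hopf differential $U_z^2$ of
$U\in\cU(\Omega)$, and splits off one simple zero at a time while keeping
all the critical points on the nodal set. This imposes a system of period
conditions. To solve it, the authors put the zeros in general position,
invert a matrix of periods by an asymptotic analysis, and select the
direction of splitting with the implicit function theorem. An induction on
the multiplicities completes the argument.

\subsection{The idea of the proof}
Only the zeros of odd order of $U_z^2$ are forced to lie on the nodal set.
A zero of even order need not be split, since it can be moved off the nodal
set. Suppose that the odd zeros are the simple roots of a polynomial $P$.
Then $U=|v|$, where $v$ is a two-valued harmonic function which changes sign
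with $\sqrt P$. So does $\Re(cP^{3/2})$, and therefore
\begin{equation}\label{e.idea}
\big|v+\Re(cP^{3/2})\big|,\qquad c\in\C,
\end{equation}
is again a segregated state. For almost every $c$ it has a triple junction
at each root of $P$ and no other junction. There are no equations to solve
and there is no induction.

From \cite{lmns} we take the use of the Hopf differential, the local
representation of $U$ by a primitive of its square root, and the dilation
which reduces to finitely many zeros. Passing to two-valued functions is a
familiar way to treat odd junctions, see e.g.\ \cite{nt}. Transversality
arguments for nodal sets go back at least to Uhlenbeck \cite{uh}; for
two-valued harmonic forms under perturbations of the metric, see \cite{ch}.
What is new here is the use of the explicit family \eqref{e.idea}.

\subsection{Structure of the paper}
Section \ref{s.2} contains the basic facts on Hopf differentials, and
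Section \ref{s.3} describes the nodal set in the nondegenerate case. The
family \eqref{e.idea} is studied in Section \ref{s.4}, and Theorem
\ref{t.main} is proved in Section \ref{s.5}. No result of \cite{lmns} is
assumed. We also treat two points which the statement requires and which are
not discussed there. Infinitely many nodal domains may have to be shared
among finitely many species (Proposition \ref{p.nodal}), and for a rough
domain a conformal map onto the unit disk $\D$ need not preserve the $H^1$
topology (Lemma \ref{l.bounded}).

\section{Hopf differentials and segregated states}\label{s.2}

We write $U_z=\frac12(U_{x_1}-iU_{x_2})$. A \emph{state} in $\Omega$ is a
nonnegative function $U\in H^1(\Omega)$ such that
\[
f_U:=U_z^2\ \text{ is holomorphic in }\Omega,
\qquad U\ \text{ is harmonic in }\{U>0\}.
\]
Since $|\nabla U|^2=4|f_U|$, the first condition makes $U$ locally
Lipschitz, so that $\{U>0\}$ is open. A state is \emph{nondegenerate} if
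$U$, $f_U$ and $f_U'$ have no common zero.

\subsection{Harmonic maps give states}
The first lemma is classical (see \cite{sch} for i.\ and \cite{gs,ctv2,wz}
for ii.). We include the proof because $\partial\Omega$ is arbitrary. A
\emph{competitor} for $u\in H^1(\Omega;\Sigma_N)$ is a map
$w\in H^1(\Omega;\Sigma_N)$ with $w-u\in H^1_0$. We denote by $U$ and $W$
the sums of the components of $u$ and $w$. Note that $|\nabla u|=|\nabla U|$
and $\sum_j(u_j)_z^2=U_z^2$ a.e.

\begin{lemma}\label{l.classical}
\textup{i.} If $u$ minimizes $E$ among its competitors, then $U$ is a state.

\textup{ii.} If $u\in\cU_N(\Omega)$, then $E(u)<E(w)$ for every competitor
$w\neq u$.
\end{lemma}

\begin{proof}
i. For every $X\in C_c^\infty(\Omega;\C)$,
\[
0=\frac{d}{dt}\Big|_{t=0}E\big(u\circ(\mathrm{id}+tX)\big)
=4\Re\int_\Omega U_z^2\,X_{\bar z}\,dx,
\]
so $U_z^2$ is holomorphic by Weyl's lemma. Hence $u$ is locally Lipschitz.
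Each $u_j$ can be varied freely in the open set $\{u_j>0\}$, so it is
harmonic there.

ii. Let $\sigma=-1$ where $u$ and $w$ are nonzero and lie on different
half-axes, and $\sigma=1$ elsewhere. Testing \eqref{e.ineq} gives
\begin{align*}
0&\leq\sum_j\int_\Omega\Big(\nabla\hat u_j\cdot\nabla(w_j-u_j)^+
-\nabla u_j\cdot\nabla(u_j-w_j)^+\Big)\\
&=\int_\Omega\nabla U\cdot(\sigma\nabla W-\nabla U).
\end{align*}
Therefore, with $d:=\sum_j|w_j-u_j|=|\sigma W-U|\in H^1_0(\Omega)$,
\[
2E(w)-2E(u)\geq\int_\Omega|\sigma\nabla W-\nabla U|^2
=\int_\Omega|\nabla d|^2>0.\qedhere
\]
\end{proof}

\subsection{Two properties of states}

\begin{lemma}\label{l.closed}
If states $U_n$ converge to $U$ in $H^1(\Omega)$, then $U$ is a state, and
$U_n\to U$, $f_{U_n}\to f_U$, $f_{U_n}'\to f_U'$ locally uniformly.
\end{lemma}

\begin{proof}
The holomorphic functions $f_{U_n}$ converge to $U_z^2$ in $L^1$, hence
locally uniformly with their derivatives. Thus the $U_n$ are locally
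equi-Lipschitz and converge locally uniformly. It follows that $U$ is
harmonic in $\{U>0\}$.
\end{proof}

By Lemmas \ref{l.classical} and \ref{l.closed}, every element of
$\overline{\cU(\Omega)}$ is a state.

\begin{lemma}\label{l.branch}
Let $U$ be a state, $B\subset\Omega$ a connected open set, and
$g\not\equiv0$ a holomorphic function in $B$ with $g^2=4f_U$. There is
exactly one harmonic function $v$ in $B$ such that $U=|v|$ and $2v_z=g$.
\end{lemma}

\begin{proof}
Two solutions differ by a constant $b$, and $|v+b|=|v|$ forces $b=0$ because
$v$ is not constant. This proves uniqueness, on $B$ and on its connected
open subsets.

Near a point where $g\neq0$, a primitive $\xi+i\eta$ of $g$ is a conformal
coordinate. In a small coordinate square we have $(U_\xi-iU_\eta)^2=1$, that
is, $U_\eta=0$ and $|U_\xi|=1$ a.e. So $U$ depends only on $\xi$, and it is
affine with slope $\pm1$ on each interval where it is positive. Such a
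function vanishes at most once. Hence $U=|\xi+b|$ for a constant $b$, and
$v=\xi+b$ is a local solution. By uniqueness the local solutions glue
together in $B\setminus\{g=0\}$. The zeros of $g$ are removable
singularities of $v$, since $|v|=U$ is locally bounded.
\end{proof}

\section{Nodal set of nondegenerate states}\label{s.3}

\begin{proposition}\label{p.nodal}
Let $U$ be a nondegenerate state in $\Omega$ which is not harmonic. Then $U$
has the form \eqref{e.models} near each of its zeros, and
$U\in\cU^\curlyvee(\Omega)$.
\end{proposition}

\begin{proof}
Let $U(a)=0$, and let $n\in\{0,1\}$ be the order of $f_U$ at $a$. In a small
slit disk centered at $a$,
\[
F(z):=2\int_a^z\sqrt{f_U}=(z-a)^{1+n/2}G(z),
\]
where $G$ is holomorphic near $a$ and $G(a)\neq0$. Thus $F=\zeta^{1+n/2}$
for a conformal coordinate $\zeta$. By Lemma \ref{l.branch}, $U=|\Re F+b|$,
and $b=0$ because $U(a)=0$. This proves \eqref{e.models}.

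The nodal set $\{U=0\}$ is therefore a locally finite graph with vertices of
degree three, whose edges may run to $\partial\Omega$. It is nonempty, as
$U$ is not harmonic. It contains no Jordan curve: the interior of such a
curve lies in $\Omega$, and $U$ would vanish there by the maximum principle.
Hence we can orient the edges so that every vertex is a source or a sink, by
orienting one edge in each component of the graph and propagating.

We now color the nodal domains by counting modulo $3$, an idea going back to
Heawood \cite{he}. Consider paths in $\Omega$ which avoid the vertices and
cross the edges transversally. The signed number of crossings of a closed
path with an edge is the difference of the winding numbers of the path about
the two ends of the edge. An end at $\partial\Omega$ contributes $0$,
because $\Omega$ is simply connected. In the sum over all edges, each vertex
appears three times with the same sign, so the total is divisible by $3$.
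Counting signed crossings from a base point thus defines a locally constant
function $\kappa:\{U>0\}\to\Z/3\Z$ which takes different values on the two
sides of every edge. In particular it takes two or three values.

For each value $j$, let $u_j=U$ on $\{\kappa=j\}$ and $u_j=0$ elsewhere.
Then $u_j$ is locally Lipschitz and belongs to $H^1(\Omega)$. It is
subharmonic, being nonnegative and harmonic where positive. The function
$\hat u_j$ is harmonic in $\{U>0\}$, and near an interior point of an edge
it equals $\pm\Re\zeta$ or $-|\Re\zeta|$. So it is superharmonic away from
the vertices, and isolated points are removable for continuous superharmonic
functions. Hence $u$ solves \eqref{e.ineq}, its sum is $U$, and $m_u\leq3$.
\end{proof}

\section{Removing degenerate points}\label{s.4}

\subsection{An example}
The following family is considered in \cite[\S 5.1]{lmns}:
\[
V(z)=\big|\Re\big(\tfrac25z^{5/2}-\tfrac23wz^{3/2}\big)\big|,
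\qquad 4f_V=z(z-w)^2.
\]
For $w=0$ five nodal domains meet at the origin. For $w\neq0$ the origin is
a triple junction, and $V(w)=\frac4{15}|\Re w^{5/2}|$. The construction of
\cite{lmns} chooses $w$ on one of the five rays $\{\Re w^{5/2}=0\}$, so that
$w$ becomes a quadruple point, to be split in turn. But $V$ is a state for
every $w$, and it is already nondegenerate when $w$ is \emph{off} these
rays. The same happens in general.

\subsection{The main lemma}
We use Sard's theorem in its parametric form \cite[Chapter 2, \S 3]{gp}: if
$B\subset\C$ is open and $0$ is a regular value of a smooth function
$\Phi:B\times\C\to\R$, then $0$ is a regular value of $\Phi(\cdot,c)$ for
almost every $c\in\C$.

\begin{lemma}\label{l.main}
Let $V$ be a state in $\D$ such that $f_V$ has finitely many zeros. There
are states $V_c$, $c\in\C$, such that $V_c\to V$ uniformly and in $H^1(\D)$
as $c\to0$, and $V_c$ is nondegenerate for almost every $c$.
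\end{lemma}

\begin{proof}
Let $Z$ be the set of zeros of $f_V$ of odd order, and write
\[
4f_V=Ph^2,\qquad P(z):=\prod_{a\in Z}(z-a),
\]
with $h$ holomorphic in $\D$ (and $P=1$ if $Z$ is empty). We have $V=0$ on
$Z$, because near a point where $V>0$ the function $f_V$ is the square of
the holomorphic function $V_z$.

\smallskip
\noindent\textbf{Step 1: the states $V_c$.}
In a disk $B\subset\D\setminus Z$ choose a branch of $\sqrt P$. Let $v$ be
given by Lemma \ref{l.branch} with $g=h\sqrt P$, and set
\[
v_c:=v+\Re\big(cP\sqrt P\big),\qquad\text{so that}\qquad
2(v_c)_z=\big(h+\tfrac32cP'\big)\sqrt P.
\]
The other branch of $\sqrt P$ changes $v$ into $-v$, by uniqueness, and
hence $v_c$ into $-v_c$. So $V_c:=|v_c|$ is well defined in
$\D\setminus Z$. We put $V_c=0$ on $Z$. Then
\begin{equation}\label{e.Vc}
|V_c-V|\leq|c|\,|P|^{3/2},\qquad
4(V_c)_z^2=P\big(h+\tfrac32cP'\big)^2\quad\text{a.e.}
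\end{equation}
Thus $V_c$ is continuous and harmonic where positive, with
$|\nabla V_c|\leq|\nabla V|+C|c|$. As $Z$ is finite, $V_c\in H^1(\D)$, and
$V_c$ is a state. When $c\to0$ we have $V_c\to V$ uniformly, and
$\nabla V_c\to\nabla V$ at every point of $\{V>0\}$. This set has full
measure, because $v$ is harmonic and not constant. Dominated convergence
gives $V_c\to V$ in $H^1(\D)$.

\smallskip
\noindent\textbf{Step 2: nondegeneracy.}
At a point $a\in Z$ we have $P'(a)\neq0$, so by \eqref{e.Vc} the zero of
$f_{V_c}$ at $a$ is simple for all but one value of $c$. In a disk $B$ as
above $P$ does not vanish, so $\Phi(z,c):=v_c(z)$ has nonzero differential
with respect to $c$. By Sard's theorem, for almost every $c$ the functions
$v_c$ and $\nabla v_c$ have no common zero in $B$. Equivalently, $V_c$ and
$f_{V_c}$ have no common zero in $B$. Countably many such disks cover
$\D\setminus Z$, and the lemma follows.
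\end{proof}

\section{Generic segregated states}\label{s.5}

\subsection{Reduction to bounded states}
The next lemma serves only to keep control of the $L^2(\Omega)$ norm when we
pass to the disk. It is not needed if $\Omega=\D$.

\begin{lemma}\label{l.bounded}
Every $U\in\cU(\Omega)$ is a limit in $H^1(\Omega)$ of bounded states.
\end{lemma}

\begin{proof}
Let $U$ be the sum of $u\in\cU_N(\Omega)$. The truncated maps $u^k$, with
components $\min\{u_j,k\}$, converge to $u$ in $H^1$. Since $\Omega$ is
bounded, the Poincar\'e inequality and Rellich's theorem hold in
$H^1_0(\Omega)$. Hence $E$ has a minimizer $w^k$ among the competitors for
$u^k$, and after truncating it we may assume $w^k_j\leq k$. Its sum $W^k$ is
a bounded state by Lemma \ref{l.classical}\,i.

As $E(w^k)\leq E(u^k)\leq E(u)$, the sequence $w^k-u^k$ is bounded in
$H^1_0$. Along a subsequence, $w^k$ converges weakly in $H^1$ and strongly
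in $L^2$ to a competitor $w$ for $u$ with $E(w)\leq E(u)$. By Lemma
\ref{l.classical}\,ii., $w=u$. Then $E(w^k)\to E(u)$, so the convergence is
strong and $W^k\to U$ in $H^1(\Omega)$.
\end{proof}

\subsection{Proof of Theorem \ref{t.main}}
Let $\cG$ be the set of nondegenerate states in $\Omega$ which are not
harmonic. By Proposition \ref{p.nodal}, $\cG\subset\cU^\curlyvee(\Omega)$
and the elements of $\cG$ satisfy \eqref{e.models}. We show that $\cG$ is a
dense $G_\delta$ subset of $\overline{\cU(\Omega)}$.

\smallskip
\noindent\textbf{$\cG$ is a $G_\delta$.}
For a compact set $K\subset\Omega$, the set
\[
\cO_K:=\big\{U\in\overline{\cU(\Omega)}:\ U\text{ is not harmonic},\ \
U+|f_U|+|f_U'|>0\text{ on }K\big\}
\]
is open in $\overline{\cU(\Omega)}$ by Lemma \ref{l.closed}. If the compact
sets $K_n$ exhaust $\Omega$, then $\cG=\bigcap_n\cO_{K_n}$.

\smallskip
\noindent\textbf{$\cG$ is dense.}
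A function $U\in\cU(\Omega)$ is not identically zero, and it vanishes
somewhere, since otherwise the open sets $\{u_j>0\}$ would disconnect
$\Omega$. By the minimum principle $U$ is not harmonic, and so no state
close to $U$ is harmonic. In view of Lemma \ref{l.bounded}, it is therefore
enough to approximate a bounded nonconstant state $W$ by nondegenerate
states.

Let $\psi:\Omega\to\D$ be a Riemann map. Composition with $\psi$ preserves
the Dirichlet integral, and $f_{V\circ\psi}=(f_V\circ\psi)(\psi')^2$. Hence
it identifies the bounded states of $\D$ with those of $\Omega$ and
preserves nondegeneracy. Moreover, since $\Omega$ has finite area, a
uniformly bounded sequence which converges pointwise and in $H^1(\D)$ is
carried to a sequence converging in $H^1(\Omega)$.

Write $W=V\circ\psi$. As $r\uparrow1$, the uniformly bounded states
$V(r\,\cdot)$ converge to $V$ pointwise and in $H^1(\D)$. Their Hopf
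differentials $r^2f_V(r\,\cdot)$ have finitely many zeros in $\D$, because
$f_V\not\equiv0$. By Lemma \ref{l.main}, each $V(r\,\cdot)$ is a limit of
nondegenerate states, uniformly and in $H^1(\D)$. Composing with $\psi$
completes the proof. \qed

\begin{remark}
The perturbation \eqref{e.idea} may join nodal domains which were distinct.
This is harmless in Theorem \ref{t.main}, where $N$ is free. The
construction of \cite[\S 5]{lmns} gives the additional information that a
junction can be split while all the other critical points stay on the nodal
set, and we do not reprove this.
\end{remark}

\end{document}
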